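\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\bH}{{\bf H}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[One-Electron Molecules in a Magnetic Field]{On the Orientation of One-Electron Molecules in a Homogeneous Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study one electron bound by several fixed nuclei in a homogeneous magnetic field. Computations going back to the 1980s indicate that the ground state energy of the ion ${\rm H}_2^+$ is lowest when the ion points along the field. We prove this for all field strengths, internuclear distances and nuclear charges. More precisely, the energy of every linear one-electron molecule is a strictly increasing concave function of the squared sine of its inclination. It also increases with the size of the molecule and with the field. For a planar molecule, every optimal orientation puts the field in the molecular plane. The proof compares the terms of a Dyson expansion. Using Yafaev's integration by parts in the Feynman--Hellmann formula, we also show that the transverse group velocity of a hydrogen atom in its lowest band is positive.
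\end{abstract}

\maketitle

\section{Introduction}

{\bf 1.1.}
Let $B=(0,0,b)$, $b>0$, be a homogeneous magnetic field with the potential $A(x)=2^{-1}b(-x_2,x_1,0)$. An electron attracted by nuclei of charges $Z_k>0$, fixed at points $R_k\in\R^3$, is described by the operator
\begin{equation}\label{H}
\bH=(i\nabla+A)^2-\sum_{k=1}^K Z_k|x-R_k|^{-1}
\end{equation}
in $L^2(\R^3)$. We omit the spin, which contributes a constant independent of the nuclei. The lowest eigenvalue $E$ of $\bH$ is the electronic part of the Born--Oppenheimer energy. The repulsion of the nuclei is invariant under rotations, so the preferred orientation of a molecule is decided by $E$ alone. There are two quite different geometric situations.

In the first one all nuclei lie on a field line. The angular momentum around this line is then conserved, and by a theorem of Avron, Herbst and Simon \cite{AHS3} it vanishes in the ground state. The magnetic field thus reduces to the real potential $b^2(x_1^2+x_2^2)/4$. Mathematical work on molecular ions in strong fields, such as \cite{BBDP}, assumes this geometry.

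In the second one the axis of the molecule makes an angle $\theta\in(0,\pi/2]$ with the field. No continuous symmetry is left, and the ground state is not real. The ion ${\rm H}_2^+$ has been studied numerically in this position by many authors, partly because of its role in the theory of matter on neutron stars \cite{Lai}. We refer to \cite{La,W,KS,TL1} and to the review \cite{TL2}. These computations indicate that {\it the energy increases with $\theta$, so that the molecule aligns itself with the field}. To our knowledge this statement has not been proved, and it is the problem addressed here.

The closest rigorous results known to us concern $b=0$. Lieb and Simon \cite{LS} and T.~Hoffmann-Ostenhof \cite{HO} showed that $E$ increases when the molecule is dilated, and Lieb \cite{L} extended this to monotonicity in the internuclear distances. Their arguments depend on positivity of the heat kernel or of the ground state. Both are lost in a magnetic field, where general monotonicity statements may fail. For example, the ground state energy of a magnetic operator need not increase with $b$ (see \cite{Er,FS}), and the lowest levels of three magnetic wells can cross \cite{HKS}. For two radial wells in a transverse field, bounds on the tunneling are known in the limit of deep wells and strong fields \cite{FSW}.

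\medskip

{\bf 1.2.}
We solve the alignment problem for all linear one-electron molecules, with no restriction on the parameters. Let
\begin{equation}\label{lin}
R_k=d\,\xi_k(\sin\theta,0,\cos\theta),\qquad \xi_1<\dots<\xi_K,\quad K\ge2,
\end{equation}
where $d>0$ and $0\le\theta\le\pi/2$. We show that
\begin{itemize}
\item $E$ is a simple eigenvalue (Proposition~\ref{PF});
\item $E$ is a strictly increasing concave function of $\sin^2\theta$, and also of $d^2$ (Theorem~\ref{main});
\item $E$ is a strictly increasing function of $b$ (Theorem~\ref{field}).
\end{itemize}
In particular, the parallel orientation is the only local minimum of the energy.

For planar molecules, and hence for all molecules with three nuclei, we prove that an optimal orientation has the field in the plane of the nuclei (Theorem~\ref{planar}). The Coulomb potential may be replaced in these results by other superpositions of Gaussians. We make no claim about excited states or about several electrons, for which computations show that the perpendicular orientation can be preferred \cite{LTHH}.

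\medskip

{\bf 1.3.}
One step of our argument resembles Yafaev's proof \cite[Section~4]{Y} that certain dispersion curves $\lambda(p)$ of translationally invariant magnetic operators are monotone. The Feynman--Hellmann formula expresses $\lambda'(p)$ as an integral of no evident sign. Yafaev rewrites the derivative with respect to $p$ as a multiple of a derivative with respect to the integration variable. He then integrates by parts, uses the equation and arrives at a sum of squares.

Here we have to compare two derivatives, namely the forces on the nuclei across and along the field. We compute them by integrating by parts in every term of the Dyson expansion of $e^{-t\bH}$. Once the potentials are written as superpositions of Gaussians, the multiplier needed for the integration by parts solves a {\it real} linear system, in which the magnetic phase appears as an antisymmetric matrix. The transverse force is then given by a sum of squares. The longitudinal force is given by the minimum of a smaller sum of squares.

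Several ingredients have been used elsewhere. The Gaussian expansion of a Coulomb interaction was applied to the polaron by Mukherjee and Varadhan \cite{MV}, and Polzer \cite{Po} deduced from it the concavity of the polaron energy in the squared momentum. Inequality \eqref{key} is related to the fact that the capacity of a non-reversible Markov chain dominates that of its symmetrization \cite{GaL}. The use of the Perron--Frobenius argument in a momentum representation goes back at least to Fr\"ohlich \cite{Fr}.

In Section~2 we define the operators and find a representation in which their ground states are positive. The Gaussian integrals are studied in Section~3, and the results on molecules are proved in Section~4. In Section~5 we return to a translationally invariant problem. We show that a hydrogen atom of finite mass, in its lowest band, drifts across the field in the direction of its pseudomomentum.

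\section{Hamiltonians and their ground states}

{\bf 2.1.}
By a {\it well} we mean a function
\begin{equation}\label{well}
W(x)=\int_{(0,\infty)}e^{-u|x|^2}d\mu(u)\quad\text{such that}\quad W(x)\le C|x|^{-1},
\end{equation}
where $\mu$ is a non-zero positive Borel measure.

\begin{example}
The measure $d\mu(u)=Z(\pi u)^{-1/2}du$ gives the Coulomb potential $Z|x|^{-1}$. If we multiply it by $e^{-a^2/(4u)}$, we get the screened potential $Z|x|^{-1}e^{-a|x|}$. If we restrict it to an interval $(0,a)$, we get the potential of a nucleus with a Gaussian charge distribution.
\end{example}

Let us fix wells $W_1,\dots,W_K$, $K\ge2$, with measures $\mu_1,\dots,\mu_K$. Generalizing \eqref{H}, we put
\[
\bH_0=(i\nabla+A)^2,\qquad V(x)=\sum_{k=1}^KW_k(x-R_k),\qquad \bH=\bH_0-V .
\]
The Hardy and diamagnetic inequalities give
\begin{equation}\label{hardy}
\|V\psi\|\le C\|\bH_0^{1/2}\psi\|,
\end{equation}
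so $\bH$ is self-adjoint on the domain of $\bH_0$. The potential $V$ is locally square integrable and tends to zero at infinity. Hence it is $\bH_0$-compact, and the essential spectrum of $\bH$ is $[b,\infty)$ (see \cite{AHS1}).

We write $z=x_1+ix_2=re^{i\varphi}$. On the function $\phi_\delta=\exp(-br^2/4-\delta|x_3|)$ the quadratic form of $\bH-b$ equals
\[
2\pi b^{-1}\delta-\int V\phi_\delta^2\,dx,
\]
which is negative for small $\delta>0$. Thus $E=\inf\sigma(\bH)<b$ is an isolated eigenvalue of finite multiplicity.

The number $E$ does not change if all nuclei are translated together or rotated around the $x_3$-axis. It is a continuous function of $R_1,\dots,R_K$. Indeed, every well is the sum of a function from $L^{3/2}$ and a function with an arbitrarily small supremum, translations are continuous in $L^{3/2}$, and $\|\psi\|_{L^6}\le C\|\bH_0^{1/2}\psi\|$.

The operator $e^{-t\bH_0}$ has the Mehler kernel
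\begin{multline}\label{mehler}
\Gamma_t(x,x')=\frac{b}{4\pi\sinh bt}\,\frac1{\sqrt{4\pi t}}\\
\times\exp\Bigl(-\frac b4\coth(bt)|z-z'|^2+\frac b4(z\bar z'-\bar zz')-\frac{(x_3-x_3')^2}{4t}\Bigr).
\end{multline}
Its modulus does not exceed the kernel of $e^{t\Delta}$.

\medskip

{\bf 2.2.}
Let us expand a function in the Fourier series
\[
\psi(x)=\sum_{m\in\mathbb Z}\psi_m(r,x_3)e^{im\varphi}.
\]
We denote by $\cC$ the cone of those $\psi\in L^2(\R^3)$ for which all $\psi_m$ are non-negative. We call $\psi$ {\it strictly positive} if $\psi_m>0$ almost everywhere for every $m$. Consider the half-plane
\[
\Pi=\{x\in\R^3:\ x_1>0,\ x_2=0\}.
\]
Every set of nuclei lying in a plane parallel to the field can be moved into $\Pi$ without changing the spectrum of $\bH$ or its multiplicity. This applies in particular to all linear molecules.

\begin{lemma}\label{cone}
$(i)$ The operator $e^{-t\bH_0}$, $t>0$, acts on each coefficient $\psi_m$ as an integral operator with a strictly positive kernel.

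$(ii)$ If $W$ is a well and $R\in\Pi$, then for almost all $(r,x_3)$ the Fourier coefficients of $W(x-R)$ are strictly positive and summable.
\end{lemma}

\begin{proof}
Kernel \eqref{mehler} depends on the angles only through the factor
\[
\exp\bigl(q_+e^{i(\varphi-\varphi')}+q_-e^{-i(\varphi-\varphi')}\bigr),\qquad q_\pm=4^{-1}brr'(\coth bt\pm1)>0 .
\]
Expanding the exponential, we see that all its Fourier coefficients are strictly positive.

If $R=(\alpha,0,\zeta)$ with $\alpha>0$, then $e^{-u|x-R|^2}$ depends on $\varphi$ only through $e^{2u\alpha r\cos\varphi}$, and the same argument applies. We now integrate with respect to $\mu$. The sum of the coefficients is the value of $W(x-R)$ at $\varphi=0$, which is finite unless $(r,x_3)=(\alpha,\zeta)$.
\end{proof}

\begin{proposition}\label{PF}
If $R_1,\dots,R_K\in\Pi$, then the eigenvalue $E$ is simple and has a strictly positive eigenfunction.
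\end{proposition}

\begin{proof}
Let $V_m$ be the Fourier coefficients of $V$. The quadratic form of $\bH$ equals
\begin{multline*}
2\pi\sum_m\int\Bigl(|\partial_r\psi_m|^2+|\partial_3\psi_m|^2+\Bigl(\frac mr-\frac{br}2\Bigr)^2|\psi_m|^2\Bigr)r\,dr\,dx_3\\
-2\pi\sum_{m,m'}\int V_{m-m'}\psi_{m'}\bar\psi_m\,r\,dr\,dx_3 .
\end{multline*}
By Lemma~\ref{cone}$(ii)$ it does not increase when $\psi$ is replaced by the function $\psi^\#=\sum|\psi_m|e^{im\varphi}$, which has the same norm. So if $\psi$ is a ground state, then $\psi^\#$ is one too.

Every non-zero ground state $\psi\in\cC$ is strictly positive. Indeed, all coefficients of $V\psi$ are non-negative and none vanishes identically. Since $E<b$, we have
\[
\psi=\int_0^\infty e^{tE}e^{-t\bH_0}V\psi\,dt,
\]
and Lemma~\ref{cone}$(i)$ applies.

The form is invariant under complex conjugation of all $\psi_m$. Hence the eigenspace has an orthonormal basis of functions with real coefficients. For such a function $\psi$, both $\psi^\#+\psi$ and $\psi^\#-\psi$ belong to the eigenspace and to $\cC$. They cannot both be strictly positive, so one of them is zero. Thus either $\psi$ or $-\psi$ is strictly positive. Two such functions cannot be orthogonal, and therefore $E$ is simple.
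\end{proof}

\section{Gaussian diagrams and forces on the nuclei}

{\bf 3.1.}
In this section the positions of the nuclei are arbitrary. We add one more point $R_0$, and we put
\[
\cR=(R_0,R_1,\dots,R_K),\qquad g(x)=e^{-|x-R_0|^2}.
\]
Our aim is to expand $\langle e^{-n\bH}g,g\rangle$, $n\in\mathbb N$, into Gaussian integrals.

A {\it diagram} $\omega$ of length $n$ consists of an integer $l\ge0$, times $0<t_1<\dots<t_l<n$, indices $k_1,\dots,k_l\in\{1,\dots,K\}$ and numbers $u_1,\dots,u_l>0$. We complete these data by setting
\[
t_0=0,\quad t_{l+1}=n,\quad k_0=k_{l+1}=0,\quad u_0=u_{l+1}=1,
\]
and we put $\tau_j=t_{j+1}-t_j$. The symbol $\int_n d\omega$ means summation over $l$ and $k_1,\dots,k_l$ and integration with respect to $\prod_{j=1}^ldt_j\,d\mu_{k_j}(u_j)$. The value of a diagram is
\begin{equation}\label{I}
I_\omega(b,\cR)=\int\prod_{j=0}^{l}\Gamma_{\tau_j}(x^{(j)},x^{(j+1)})\prod_{j=0}^{l+1}e^{-u_j|x^{(j)}-R_{k_j}|^2}dx^{(j)} .
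\end{equation}

To obtain strict inequalities, we count certain passages from the first nucleus to the second. Fix $u_*>0$ such that both $\mu_1$ and $\mu_2$ are non-zero on $[u_*,\infty)$. An interval $(q,q+1)$, $q=0,\dots,n-1$, is called {\it marked} if it contains exactly two of the times, $t_j$ and $t_{j+1}$, and
\begin{gather*}
t_j-q\in[1/5,2/5],\qquad t_{j+1}-q\in[3/5,4/5],\\
k_j=1,\qquad k_{j+1}=2,\qquad u_j,u_{j+1}\ge u_* .
\end{gather*}
In this case
\begin{equation}\label{gaps}
\tau_{j-1},\tau_j,\tau_{j+1}\ge1/5,\qquad \tau_j\le1 .
\end{equation}
Let $N(\omega)$ be the number of marked intervals. For $k=1,2$, let $\widetilde V_k$ be the function $W_k(x-R_k)$ with $\mu_k$ restricted to $[u_*,\infty)$. We set
\begin{equation}\label{G}
G=\int_{1/5}^{2/5}dt\int_{3/5}^{4/5}dt'\;e^{-t\bH_0}\widetilde V_1e^{-(t'-t)\bH_0}\widetilde V_2e^{-(1-t')\bH_0}.
\end{equation}

\begin{lemma}\label{dyson}
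The operator $G$ is bounded. For all $\varepsilon\in[0,1)$ and $n\in\mathbb N$,
\begin{equation}\label{exp}
\langle(e^{-\bH}-\varepsilon G)^ng,g\rangle=\int_n(1-\varepsilon)^{N(\omega)}I_\omega(b,\cR)\,d\omega ,
\end{equation}
and the integral converges absolutely.
\end{lemma}

\begin{proof}
By \eqref{hardy}, $\|Ve^{-t\bH_0}\|\le Ct^{-1/2}$. This shows that $G$ is bounded. Iterating the Duhamel formula, we get the Dyson series
\[
e^{-n\bH}=\sum_{l=0}^\infty\int_{0<t_1<\dots<t_l<n}e^{-\tau_0\bH_0}Ve^{-\tau_1\bH_0}\cdots Ve^{-\tau_l\bH_0}dt_1\cdots dt_l ,
\]
whose $l$th term has norm at most $(Cn)^{l/2}(l!)^{-1/2}$. Substituting \eqref{well} and \eqref{mehler} gives \eqref{exp} for $\varepsilon=0$. All integrals converge absolutely, because they are dominated by the corresponding expansion for $b=0$, which has positive terms and satisfies the same bound.

The operator $G$ is the part of the expansion of $e^{-\bH}$ for which $(0,1)$ is marked. So in the expansion of $e^{-\bH}-\varepsilon G$ exactly these terms acquire the factor $1-\varepsilon$. It remains to multiply $n$ such expansions and to use the semigroup property of $e^{-t\bH_0}$.
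\end{proof}

\medskip

{\bf 3.2.}
We now fix a diagram and find how \eqref{I} depends on the nuclei. Put
\[
c_j(b)=4^{-1}b\coth(b\tau_j),\qquad c_j(0)=(4\tau_j)^{-1}.
\]
For $\eta=(\eta_0,\dots,\eta_K)\in\R^{K+1}$, $h=(h_0,\dots,h_{l+1})\in\R^{l+2}$ and $b\ge0$, consider the sum of squares
\begin{equation}\label{Q}
Q_b[h;\eta]=\sum_{j=0}^{l}c_j(b)(h_{j+1}-h_j)^2+\sum_{j=0}^{l+1}u_j(h_j-\eta_{k_j})^2 .
\end{equation}
We write it as
\[
Q_b[h;\eta]=h^TPh-2f(\eta)^Th+\sigma(\eta).
\]
Here $P=P(b)$ is a real symmetric positive definite matrix, $f_j(\eta)=u_j\eta_{k_j}$ and $\sigma(\eta)=\sum_j u_j\eta_{k_j}^2$.

Let $J$ be the real antisymmetric matrix whose only non-zero entries are $J_{j,j+1}=-J_{j+1,j}=1/4$. The matrix
\[
M=P+bJ
\]
is real, and it is invertible because its symmetric part is positive definite. We introduce the quadratic form
\begin{equation}\label{kappa}
\kappa_b(\eta)=\sigma(\eta)-f(\eta)^TM^{-1}f(\eta).
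\end{equation}
For $b=0$ we have $M=P$, and hence
\begin{equation}\label{min}
\kappa_0(\eta)=\min_hQ_0[h;\eta]\ge0 .
\end{equation}

\begin{proposition}\label{gauss}
Let $R_k=(\alpha_k,\beta_k,\zeta_k)$, $k=0,\dots,K$. Then
\begin{equation}\label{form}
|I_\omega(b,\cR)|=w_\omega(b)\exp\bigl(-\kappa_b(\alpha)-\kappa_b(\beta)-\kappa_0(\zeta)\bigr),
\end{equation}
where
\begin{equation}\label{w}
w_\omega(b)=\frac{C_\omega}{\det M}\prod_{j=0}^l\frac b{\sinh b\tau_j}>0
\end{equation}
and $C_\omega>0$ depends neither on $b$ nor on $\cR$. If $\beta=0$, then $I_\omega(b,\cR)>0$.
\end{proposition}

\begin{proof}
Integral \eqref{I} is the product of the prefactors in \eqref{mehler}, a longitudinal integral and a transverse integral. By \eqref{min} the longitudinal one equals
\[
\int_{\R^{l+2}}e^{-Q_0[y;\zeta]}dy=\pi^{(l+2)/2}(\det P(0))^{-1/2}e^{-\kappa_0(\zeta)}.
\]

In the transverse integral we multiply $\alpha$ and $\beta$ by a real parameter $p$. Put $F=f(\alpha)+if(\beta)$ and $\sigma=\sigma(\alpha)+\sigma(\beta)$. The integral becomes
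\[
T(p)=\int_{{\mathbb C}^{l+2}}e^{-S}dz,\qquad
S=\bar z^TMz-p\bar F^Tz-pF^T\bar z+p^2\sigma ,
\]
where $dz$ is the Lebesgue measure. Its derivative is
\[
T'(p)=-\int(\partial_pS)e^{-S}dz,\qquad \partial_pS=2p\sigma-\bar F^Tz-F^T\bar z .
\]

We replace the derivative with respect to $p$ by a derivative with respect to the integration variables. Since
\[
\nabla_zS=M^T\bar z-p\bar F,\qquad \nabla_{\bar z}S=Mz-pF,
\]
the operator with constant coefficients
\[
D=(M^{-1}F)^T\nabla_z+\bar F^TM^{-1}\nabla_{\bar z}
\]
satisfies
\[
\partial_pS=-DS+2p\,(\sigma-\bar F^TM^{-1}F).
\]
Integration by parts gives $\int(DS)e^{-S}dz=0$. Therefore
\begin{equation}\label{force}
T'(p)=-2p\,(\sigma-\bar F^TM^{-1}F)\,T(p),
\end{equation}
and $T(1)=T(0)\exp(-\sigma+\bar F^TM^{-1}F)$. Because $M$ is real, the real part of $\sigma-\bar F^TM^{-1}F$ equals $\kappa_b(\alpha)+\kappa_b(\beta)$. Its imaginary part vanishes if $\beta=0$.

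It remains to find $T(0)$. The real antisymmetric matrix $Y=P^{-1/2}JP^{-1/2}$ is unitarily diagonalizable, and its non-zero eigenvalues form pairs $\pm iy$. Hence
\[
T(0)=\pi^{l+2}/\det M,\qquad \det M=\det P\prod_{y>0}(1+b^2y^2)>0 . \qedhere
\]
\end{proof}

\medskip

{\bf 3.3.}
According to \eqref{form}, the forms $\kappa_b$ and $\kappa_0$ measure the forces on the nuclei across and along the field. The following comparison is the main step of the paper. We use the function $\ell(s)=\coth s-1/s$, which is positive and increasing for $s>0$.

\begin{proposition}\label{compare}
For every $b>0$ there is $c>0$, depending only on $b$ and $u_*$, such that for all diagrams and all $\eta\in\R^{K+1}$
\begin{align}
\kappa_b(\eta)-\kappa_0(\eta)&\ge c\,(\eta_1-\eta_2)^2N(\omega),\label{key}\\
\kappa_0(\eta)&\ge c\,(\eta_1-\eta_2)^2N(\omega).\label{key0}
\end{align}
\end{proposition}

\begin{proof}
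Let $h$ be the real solution of $Mh=f(\eta)$. Since $J$ is antisymmetric, $h^TPh=h^TMh=f(\eta)^Th$. Thus \eqref{kappa} is itself a sum of squares:
\[
\kappa_b(\eta)=Q_b[h;\eta].
\]
Put $\delta_j=h_{j+1}-h_j$. We have $\kappa_0(\eta)\le Q_0[h;\eta]$ by \eqref{min}, and $c_j(b)-c_j(0)=4^{-1}b\,\ell(b\tau_j)$. Hence
\begin{equation}\label{diff}
\kappa_b(\eta)-\kappa_0(\eta)\ge\frac b4\sum_{j=0}^l\ell(b\tau_j)\,\delta_j^2 .
\end{equation}

For $1\le j\le l$ the $j$th equation of the system $Mh=f(\eta)$ reads
\[
u_j(\eta_{k_j}-h_j)=\bigl(c_{j-1}(b)+b/4\bigr)\delta_{j-1}-\bigl(c_j(b)-b/4\bigr)\delta_j .
\]
Suppose that $t_j$ and $t_{j+1}$ lie in a marked interval. By \eqref{gaps} the numbers $c_{j-1}(b)$, $c_j(b)$, $c_{j+1}(b)$ do not exceed $4^{-1}b\coth(b/5)$. We use the $j$th and $(j+1)$th equations in the identity
\[
\eta_2-\eta_1=(\eta_2-h_{j+1})+\delta_j-(\eta_1-h_j)
\]
and obtain
\[
(\eta_1-\eta_2)^2\le C(b,u_*)(\delta_{j-1}^2+\delta_j^2+\delta_{j+1}^2).
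\]
Again by \eqref{gaps}, these three squares enter the sum in \eqref{diff} with coefficients at least $\ell(b/5)$. Each $\delta_i$ is used by at most two marked intervals. This proves \eqref{key}.

For an arbitrary vector $h$, the Cauchy--Schwarz inequality shows that on a marked interval
\[
u_j(h_j-\eta_1)^2+\frac{(h_{j+1}-h_j)^2}{4\tau_j}+u_{j+1}(h_{j+1}-\eta_2)^2\ge\frac{(\eta_1-\eta_2)^2}{4+2/u_*}.
\]
Different marked intervals involve different terms of $Q_0$. So \eqref{key0} follows from \eqref{min}.
\end{proof}

Finally, we consider the dependence on the field.

\begin{lemma}\label{db}
For every diagram and every $\cR$,
\[
\frac{\partial}{\partial b}\ln|I_\omega(b,\cR)|\le-\frac15\,\ell(b/5)\,N(\omega).
\]
\end{lemma}

\begin{proof}
We have $\partial_b\ln(b/\sinh b\tau)=-\tau\ell(b\tau)$. In view of \eqref{gaps}, \eqref{form} and \eqref{w}, it suffices to show that $\det M$ and $\kappa_b(\eta)$ do not decrease with $b$. A dot will denote the derivative with respect to $b$. Since
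\[
4\dot c_j=\coth b\tau_j-b\tau_j\sinh^{-2}b\tau_j\in[0,\coth b\tau_j],
\]
we have $0\le\dot P\le b^{-1}P$.

First, $\partial_b\ln\det M=\tr(M^{-1}\dot P)+\tr(M^{-1}J)$. The symmetric part of $M^{-1}$ is the positive matrix $M^{-1}P(M^{-1})^T$, so the first trace is non-negative. In the notation of the proof of Proposition~\ref{gauss}, the second one equals
\[
\tr\bigl((1+bY)^{-1}Y\bigr)=\sum_{y>0}\frac{2by^2}{1+b^2y^2}\ge0 .
\]

Next, define $h_\pm$ by the equations
\[
M(h_++h_-)=f(\eta),\qquad M^T(h_+-h_-)=f(\eta).
\]
Subtracting them, we find that $Ph_-+bJh_+=0$. It now follows from \eqref{kappa} that
\begin{align*}
\dot\kappa_b(\eta)&=(h_+-h_-)^T(\dot P+J)(h_++h_-)\\
&=h_+^T\dot Ph_+-h_-^T\dot Ph_-+2b^{-1}h_-^TPh_-\ge0 .\qedhere
\end{align*}
\end{proof}

\section{Orientation of molecules}

{\bf 4.1.}
The next lemma turns an inequality between diagrams into a strict inequality between energies. We consider two systems with the same wells and indicate the objects belonging to the second one by primes.

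\begin{lemma}\label{strict}
Suppose that $g$ is not orthogonal to the ground state eigenspace of $\bH$, that $R_1',\dots,R_K'\in\Pi$, and that $R_0'$ lies in the plane $x_2=0$. If, for some $c>0$ and all diagrams of all lengths,
\begin{equation}\label{dom}
|I_\omega(b,\cR)|\le e^{-cN(\omega)}I_\omega(b',\cR'),
\end{equation}
then $E>E'$.
\end{lemma}

\begin{proof}
By Proposition~\ref{PF}, the top $e^{-E'}$ of the spectrum of the positive operator $e^{-\bH'}$ is a simple isolated eigenvalue with a strictly positive normalized eigenfunction $\psi$. By Lemma~\ref{cone}, applying the factors of \eqref{G} to $\psi$ one after another gives non-zero elements of $\cC$. Hence $\langle G'\psi,\psi\rangle>0$.

For small $\varepsilon>0$, perturbation theory for bounded operators \cite{K} shows that $e^{-\bH'}-\varepsilon G'$ has a simple eigenvalue
\[
e^{-E'}-\varepsilon\langle G'\psi,\psi\rangle+O(\varepsilon^2).
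\]
The rest of its spectrum lies within $O(\varepsilon)$ of the rest of the spectrum of $e^{-\bH'}$. Thus its spectral radius $\rho$ is smaller than $e^{-E'}$. We fix such an $\varepsilon$ with $e^{-c}\le1-\varepsilon$.

Let $g_0\ne0$ be the projection of $g$ on the ground state eigenspace of $\bH$. By Lemma~\ref{dyson} and \eqref{dom},
\[
e^{-nE}\|g_0\|^2\le\langle e^{-n\bH}g,g\rangle\le\langle(e^{-\bH'}-\varepsilon G')^ng',g'\rangle .
\]
Taking $n$th roots and letting $n\to\infty$, we get $e^{-E}\le\rho<e^{-E'}$.
\end{proof}

The first assumption of the lemma holds if $R_0=0$ and $R_1,\dots,R_K\in\Pi$. Indeed, then $g\in\cC$, and the ground state is strictly positive. In this case we also have
\begin{equation}\label{limit}
E=-\lim_{n\to\infty}n^{-1}\ln\int_nI_\omega(b,\cR)\,d\omega .
\end{equation}

\medskip

{\bf 4.2.}
We can now prove the main result. Let $E(d,\theta)$ be the ground state energy for the linear configuration \eqref{lin}.

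\begin{theorem}\label{main}
Let $b>0$, and let $W_1,\dots,W_K$ be arbitrary wells. Then:

$(i)$ For every $d>0$, the function $E(d,\theta)$ is strictly increasing in $\theta\in[0,\pi/2]$.

$(ii)$ For every $\theta\in[0,\pi/2]$, it is strictly increasing in $d>0$.

$(iii)$ It is jointly concave in the variables $s=d^2\sin^2\theta$ and $t=d^2\cos^2\theta$. In particular, it is concave in $\sin^2\theta$ and in $d^2$.
\end{theorem}

\begin{proof}
Translating the molecule along its axis, we may assume that $\xi_1>0$. Then all nuclei belong to $\Pi$ if $\theta>0$. We take $R_0=0$, that is $\xi_0=0$. By Proposition~\ref{gauss},
\begin{equation}\label{Ilin}
I_\omega=w_\omega(b)\exp\bigl(-s\kappa_b(\xi)-t\kappa_0(\xi)\bigr).
\end{equation}

Let $0<\theta'<\theta\le\pi/2$. The ratio of the values \eqref{Ilin} at $\theta$ and at $\theta'$ equals
\[
\exp\bigl(-d^2(\sin^2\theta-\sin^2\theta')(\kappa_b(\xi)-\kappa_0(\xi))\bigr).
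\]
Since $\xi_1\ne\xi_2$, inequality \eqref{key} implies \eqref{dom}. Hence $E(d,\theta)>E(d,\theta')$. Together with the continuity of $E$ at $\theta=0$, this proves $(i)$.

Let $d'<d$ and $\theta>0$. By \eqref{key} the ratio of the values \eqref{Ilin} at $d$ and at $d'$ is at most $\exp(-(d^2-d'^2)\kappa_0(\xi))$. So \eqref{dom} follows from \eqref{key0}. If $\theta=0$, we first translate the nuclei to the points $(1,0,d\xi_k)\in\Pi$ and keep $R_0=0$. By \eqref{form} the ratio then obeys the same bound. This proves $(ii)$.

By \eqref{Ilin} and the H\"older inequality, $-n^{-1}\ln\int_nI_\omega\,d\omega$ is a concave function of $(s,t)$. By \eqref{limit} so is $E$ for $s>0$. Continuity extends this to $s=0$.
\end{proof}

\begin{corollary}\label{align}
Let
\[
U(d,\theta)=E(d,\theta)+\sum_{k<k'}Z_kZ_{k'}|R_k-R_{k'}|^{-1}
\]
be the Born--Oppenheimer energy of a linear one-electron molecule, for example of ${\rm H}_2^+$. For all $b>0$ and $d>0$ the rotational barrier $U(d,\pi/2)-U(d,0)$ is strictly positive, and
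\[
U(d,\theta)\ge U(d,0)+\bigl(U(d,\pi/2)-U(d,0)\bigr)\sin^2\theta .
\]
At every local minimum of $U$ the molecule is parallel to the field.
\end{corollary}

\begin{proof}
The repulsion does not depend on $\theta$, so this follows from parts $(i)$ and $(iii)$ of Theorem~\ref{main}.
\end{proof}

\medskip

{\bf 4.3.}
For a planar molecule in a general position the values of the diagrams are complex. Formula \eqref{form} still allows us to compare this position with one in which they are positive.

\begin{theorem}\label{planar}
Suppose that the nuclei are coplanar but do not lie in any plane parallel to the field. Then there is a rotation which brings them into such a plane and strictly lowers $E$. Consequently, in every orientation of least energy the nuclei of a planar molecule lie in a plane parallel to the field.
\end{theorem}

\begin{proof}
After a translation and a rotation around the $x_3$-axis, we may write
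\[
R_k=(\alpha_k,\ \xi_k\sin\theta,\ \xi_k\cos\theta),\qquad \alpha_k>0,\quad k=1,\dots,K .
\]
By our assumption $\sin\theta\neq0$ and the $\xi_k$ are not all equal. We number the nuclei so that $\xi_1\ne\xi_2$. The translates of a Gaussian span a dense subspace of $L^2(\R^3)$. Hence we can choose $R_0\in\R^3$ so that $g$ is not orthogonal to the ground state eigenspace.

Let $\alpha,\beta,\zeta\in\R^{K+1}$ be the vectors of coordinates of $R_0,\dots,R_K$, and put
\[
\xi=\beta\sin\theta+\zeta\cos\theta,\qquad \nu=\beta\cos\theta-\zeta\sin\theta .
\]
For $k\ge1$ this agrees with the definition of $\xi_k$ above. Since $\kappa_0$ is a non-negative quadratic form,
\[
\kappa_0(\beta)+\kappa_0(\zeta)=\kappa_0(\xi)+\kappa_0(\nu)\ge\kappa_0(\xi).
\]
Applying \eqref{key} to $\beta$, we obtain
\[
\kappa_b(\beta)+\kappa_0(\zeta)\ge\kappa_0(\xi)+c\,(\xi_1-\xi_2)^2\sin^2\theta\,N(\omega).
\]
By Proposition~\ref{gauss} this gives \eqref{dom} with $b'=b$ and $R_k'=(\alpha_k,0,\xi_k)$. The points $R_1',\dots,R_K'$ belong to $\Pi$ and are obtained from the nuclei by a rotation around the $x_1$-axis. Lemma~\ref{strict} completes the proof.
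\end{proof}

In these orientations the energy is also monotone in the field.

\begin{theorem}\label{field}
Suppose that the nuclei lie in a plane parallel to the field. Then $E$ is a strictly increasing function of $b>0$. In particular, this holds for a linear molecule at any inclination.
\end{theorem}

\begin{proof}
We move the nuclei into $\Pi$ and take $R_0=0$. If $0<b'<b$, then Lemma~\ref{db} gives \eqref{dom} with $\cR'=\cR$ and $c=(b-b')\ell(b'/5)/5$. It remains to apply Lemma~\ref{strict}.
\end{proof}

\section{Group velocity of a neutral atom}

{\bf 5.1.}
Here we combine the integration by parts of \cite{Y}, applied directly to an eigenfunction, with the cone $\cC$.

Consider two particles of charges $\pm1$ and finite masses $m_1,m_2$ in the field $B$. We choose the units so that the reduced mass is $1/2$. The Hamiltonian commutes with the total pseudomomentum and decomposes into a direct integral over its values \cite{AHS2} (see also \cite{GL}). The longitudinal component of the pseudomomentum adds only a constant to the fibre operator. If its transverse component has length $p$, then the fibre operator is unitarily equivalent to
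\[
H(p)=(i\nabla+\gamma A)^2+\varepsilon\bigl((p-bx_1)^2+b^2x_2^2\bigr)-Z|x|^{-1}.
\]
Here $Z>0$, $\gamma=(m_2-m_1)/(m_1+m_2)$ and $4\varepsilon=1-\gamma^2>0$.

The operators $H(p)$ form an analytic family with the form domain $\{\psi\in H^1(\R^3):r\psi\in L^2(\R^3)\}$. The magnetic translations
\begin{equation}\label{trans}
\psi^{(a)}(x)=e^{i\gamma bax_2/2}\psi(x_1-a,x_2,x_3)
\end{equation}
commute with $(i\nabla+\gamma A)^2$. They show that, without the Coulomb term, $H(p)$ is unitarily equivalent to
\[
L=-\Delta+i\gamma b\,\partial_\varphi+b^2r^2/4,
\]
whose spectrum is $[b,\infty)$. As in Subsection~2.1, with a translate of $\phi_\delta$ as a trial function, we see that $\lambda(p)=\inf\sigma(H(p))<b$ is an isolated eigenvalue.

\medskip

{\bf 5.2.}
The function $\lambda$ is the lowest dispersion curve of the atom. Its growth is seen in computations such as \cite{Pot}.

\begin{theorem}\label{atom}
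For all masses, all $b>0$ and all $p>0$, the eigenvalue $\lambda(p)$ is simple and has a strictly positive normalized eigenfunction $\psi$. Moreover,
\begin{equation}\label{vel}
\lambda'(p)=\frac{2\pi Z}{b}\sum_{m\in\mathbb Z}\int\frac{r^2\,\psi_m\psi_{m+1}}{(r^2+x_3^2)^{3/2}}\,dr\,dx_3>0 .
\end{equation}
\end{theorem}

\begin{proof}
We write $H(p)=L+\varepsilon p^2-v$, where $v=Z|x|^{-1}+2\varepsilon bp\,r\cos\varphi$. On the $m$th Fourier coefficient $L$ acts as $\bH_0+(1-\gamma)bm$. So Lemma~\ref{cone}$(i)$ holds for $L$. The Fourier coefficients $v_m$ are strictly positive for $|m|\le1$ and vanish otherwise.

The proof of Proposition~\ref{PF} now applies with one change. Let $\psi\in\cC$ be a ground state with $\psi_m\ne0$. The equation
\[
\psi=(L+\varepsilon p^2-\lambda(p))^{-1}v\psi
\]
shows that $\psi_m$ and $\psi_{m\pm1}$ are positive almost everywhere, and the remaining coefficients are treated by induction. This proves the first assertion.

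The Feynman--Hellmann formula gives
\[
\lambda'(p)=\varepsilon\int\frac{\partial(p-bx_1)^2}{\partial p}|\psi|^2dx
=-\frac\varepsilon b\int\frac{\partial(p-bx_1)^2}{\partial x_1}|\psi|^2dx .
\]
The quadratic form of $H(p)$ on the functions \eqref{trans} is minimal at $a=0$, and its kinetic part does not depend on $a$. The remaining part is differentiable in $a$. For the Coulomb term this follows because $\psi^{(a)}$ is differentiable in $L^2$ while, by the Hardy inequality, $|x|^{-1}\psi^{(a)}$ is continuous in $L^2$. We equate the derivative to zero and integrate by parts, which is again justified by the Hardy inequality. This yields
\[
\varepsilon\int\frac{\partial(p-bx_1)^2}{\partial x_1}|\psi|^2dx+Z\int\frac{x_1}{|x|^3}|\psi|^2dx=0 .
\]
Since $x_1=r\cos\varphi$ and $\int_0^{2\pi}|\psi|^2\cos\varphi\,d\varphi=2\pi\sum_m\psi_m\psi_{m+1}$, we arrive at \eqref{vel}.
\end{proof}

Thus the lowest band of the atom has no critical points at non-zero pseudomomentum, and its transverse group velocity has the direction of the transverse pseudomomentum.

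\end{document}
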